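\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[On a Diffusive SIS Model with Slowly Moving Infected Individuals]
{On a Diffusive SIS Epidemic Model with Slowly Moving Infected Individuals: global stability, transition layers and coexistence of strains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the SIS reaction-diffusion model with mass action infection and linear birth-death effect in a heterogeneous environment. Li, Peng and Wang conjectured that its endemic equilibrium is unique and globally attractive whenever the basic reproduction number exceeds one. We prove this for an arbitrary movement rate of the susceptible population and every sufficiently small movement rate $d_I$ of the infected population, provided that an associated obstacle problem has a regular contact set inside the habitat. In dimensions at most three, this condition is open and dense among smooth environments whose contact set avoids the boundary. The proof rests on the classification of a universal transition layer of width $d_I^{1/4}$ at the edge of the infected region. The same argument determines the global dynamics of any number of competing strains: a strain survives exactly when its obstacle is touched, and the survivors converge to a single coexistence state.
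\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kermack and McKendrick \cite{KM}, the first question asked of an epidemic model has been whether a single number decides the fate of the disease. For the SIS (susceptible-infected-susceptible) model with mass action infection and linear recruitment,
\begin{equation}\label{ode}
S'=\Lambda-S-\beta SI+\gamma I,\qquad I'=\beta SI-(\gamma+\mu)I,
\end{equation}
the answer is complete. If $\mathcal R_0=\beta\Lambda/(\gamma+\mu)\le1$, the disease-free equilibrium (DFE) attracts all solutions. If $\mathcal R_0>1$, a unique endemic equilibrium (EE) attracts all solutions with $I(0)>0$. When several strains share a well-mixed host population, typically only the one with the largest reproduction number survives \cite{BT}.

To account for movement and spatial heterogeneity, Li, Peng and Wang \cite{LPW} studied the system
\begin{equation}\label{model}
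\left\{\begin{array}{ll}
S_t-d_S\Delta S=\Lambda(x)-S-\beta(x)SI+\gamma(x)I,&x\in\Omega,\ t>0,\\
I_t-d_I\Delta I=\beta(x)SI-[\gamma(x)+\mu(x)]I,&x\in\Omega,\ t>0,\\
\partial_\nu S=\partial_\nu I=0,&x\in\partial\Omega,\ t>0,
\end{array}\right.
\end{equation}
in a bounded smooth domain $\Omega\subset\R^n$. Here $\Lambda,\beta,\gamma,\mu$ are the rates of recruitment, transmission, recovery and death of the infected. The DFE is $(\tilde S,0)$, where $\tilde S$ solves $-d_S\Delta\tilde S+\tilde S=\Lambda$ with the Neumann condition, and
$$
\mathcal R_0=\sup_{0\ne\varphi\in H^1(\Omega)}\frac{\int_\Omega\beta\tilde S\varphi^2}{\int_\Omega[d_I|\nabla\varphi|^2+(\gamma+\mu)\varphi^2]}.
$$
They obtained uniform persistence for $\mathcal R_0>1$, and global attractivity when the coefficients are constant and $d_S=d_I$. In \cite[Remark 2.1]{LPW} they conjectured that the dichotomy for \eqref{ode} holds in every environment.

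Global stability has been the main difficulty for this family of models. For the standard incidence model of Allen et al.\ \cite{ABLN}, it was proved in special cases in \cite{PL}, and local stability was studied in \cite{BDLZ}. Recently, time-periodic solutions of that model were found in \cite{LSZZ}. The mass action model with constant total population \cite{DW,WZ} can have several endemic equilibria \cite{CS}. Slow diffusion does not by itself prevent oscillation: Lou and Xin \cite{LX} obtained Hopf bifurcations for small diffusion in a related nonlocal equation.

Much of the literature concerns instead the shape of the EE when a movement rate is small, since this describes the restriction of movement as a control measure. For \eqref{model} with $d_I\to0$ and $n=1$, the total infected population has a positive limit along subsequences \cite{LPW}, and Peng, Wang, Zhang and Zhou \cite{PWZZ} identified its distribution for a large class of coefficients. Peng, Salako and Wu \cite{PSW} proved, in any dimension, subsequential weak convergence to a solution of a free boundary problem. These results describe the outcome of an epidemic only if solutions approach the EE. To our knowledge, neither this convergence nor uniqueness of the EE has been established in the presence of such a free boundary.

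We treat these questions for any number $k\ge1$ of strains:
\begin{equation}\label{multi}
\left\{\begin{array}{ll}
S_t-d_S\Delta S=\Lambda-S-\sum_{j=1}^k(\beta_jS-\gamma_j)I_j,&x\in\Omega,\ t>0,\\
\partial_tI_j-d_j\Delta I_j=[\beta_jS-\gamma_j-\mu_j]I_j,&x\in\Omega,\ t>0,\\
\partial_\nu S=\partial_\nu I_j=0,&x\in\partial\Omega,\ t>0.
\end{array}\right.
\end{equation}
The constants $d_S,\alpha_j>0$ are fixed and $d_j=\alpha_j\ep$. The coefficients are smooth and positive on $\Ob$, and we call them an \emph{environment}. Initial data are continuous and nonnegative. System \eqref{model} is the case $k=1$, $d_I=\ep$. Exclusion and coexistence in related two-strain models were studied in \cite{ADW,DIS}.

The goal of this paper is to determine the global dynamics of \eqref{multi} for small $\ep$. Let $h_j=(\gamma_j+\mu_j)/\beta_j$, let $\hat S$ be the largest subsolution of the disease-free problem that lies below all the $h_j$, and let $K_j=\{\hat S=h_j\}$. Our hypothesis (H), stated in Section \ref{sec-2}, asks that these contact sets be disjoint, smooth, nondegenerate and inside $\Omega$. Under (H), Theorem \ref{main} shows that for all small $\ep$ one equilibrium attracts, exponentially fast, every solution in which all strains are initially present. Strain $j$ belongs to this equilibrium if and only if $K_j\neq\emptyset$. For $k=1$ this is the assertion conjectured in \cite{LPW}. Theorem \ref{profile} gives the shape of the equilibrium uniformly in space. Theorem \ref{generic} shows that (H) is an open condition, that it is dense for the uniform norm in every dimension, and that for $n\le3$ it is dense in $C^\infty$ among environments whose contact sets avoid $\partial\Omega$. We do not prove the conjecture for arbitrary $d_I$, or without (H).

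The proof starts from the classical Volterra functional, a variant of which is used in \cite{LPW}, written as a relative entropy as in \cite{MMP,Cov}. Its derivative contains a term of the wrong sign where $S>h_j$ at equilibrium. This occurs in a layer of width $\ep^{1/4}$ around $\partial K_j$, where the bad term has the same order as the dissipation, so that smallness of $\ep$ does not help. We show that the layer is always described by one parameter-free profile, and that this profile satisfies an inequality which makes the dissipation win. We borrow the differential inequality method of Li and Yau \cite{LY}, a compactness scheme in the manner of \cite{AL}, and the addition of a cross term to a Lyapunov functional, as in \cite{Vil}.

Section \ref{sec-2} contains basic properties of \eqref{multi} and an entropy inequality. Section \ref{sec-3} deals with the asymptotic profile, Section \ref{sec-4} with global stability, and Section \ref{sec-5} with genericity. The last section discusses the results.

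We write $g^*=\max_{\Ob}g$ and $g_*=\min_{\Ob}g$, and set
$$
\delta=\ep^{1/4},\qquad m_j=\mu_j/\beta_j,\qquad f_j=\Lambda-h_j+d_S\Delta h_j.
$$
Unless stated otherwise, $c$ and $C$ are positive constants independent of small $\ep$.

\section{Properties of solutions to \eqref{multi}}\label{sec-2}

\subsection{Boundedness and existence of equilibria}
Let $B=1+\Lambda^*+\max_j(\gamma_j/\beta_j)^*$. Given a nonnegative equilibrium $(S_\ep,P_1,\dots,P_k)$, put $\sigma_j=S_\ep-h_j$. We call it \emph{saturated} if
\begin{equation}\label{sat}
\int_\Omega\beta_j\sigma_j\varphi^2\le d_j\int_\Omega|\nabla\varphi|^2\qquad\text{for all }\varphi\in H^1(\Omega)\text{ and all }j.
\end{equation}
This is automatic for those $j$ with $P_j>0$.

\begin{lemma}\label{basic}
Solutions of \eqref{multi} are global and bounded. They satisfy $S\le B$ for large $t$, and for all $t$ if this holds initially. For every $\ep>0$ there is a saturated equilibrium, and $S_\ep\le B-1$.
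\end{lemma}

\begin{proof}
We argue first as in \cite[Theorem 2.1]{LPW}. The function $B-1+(S(\cdot,0)^*-B+1)_+e^{-t}$ is an upper solution for $S$. Adding the equations and integrating bounds the total population. Each $I_j$ solves a linear equation with bounded potential, so parabolic smoothing turns its $L^1$ bound into an $L^\infty$ bound.

Let $\eta>0$. For continuous $s$ with $0\le s\le B-1$, let $P_j[s]$ be the maximal nonnegative Neumann solution of the logistic equation
$$-d_j\Delta P=[\beta_j(s-h_j)-\eta P]P.$$
It depends continuously on $s$, and the principal eigenvalue of $-d_j\Delta-\beta_j(s-h_j)+\eta P_j[s]$ is nonnegative. Let $T[s]$ be the Neumann solution of
$$-d_S\Delta T+T+\sum_j\beta_jP_j[s]T=\Lambda+\sum_j\gamma_jP_j[s].$$
Then $0\le T[s]\le B-1$, and Schauder's theorem gives a fixed point. At this point $\sum_j\int\mu_jP_j\le\int\Lambda$ and $-d_j\Delta P_j\le CP_j$, so the $P_j$ are bounded independently of $\eta$. Letting $\eta\to0$ along a sequence yields a saturated equilibrium.
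\end{proof}

\subsection{The obstacle problem}
Let $\hat S$ minimize $\int_\Omega(\frac{d_S}2|\nabla s|^2+\frac12s^2-\Lambda s)$ among $s\in H^1(\Omega)$ with $s\le\min_jh_j$. Define
$$
U_j=h_j-\hat S,\qquad K_j=\{x\in\Ob:U_j(x)=0\},\qquad K=\bigcup_jK_j,\qquad \A=\{j:K_j\neq\emptyset\}.
$$
We recall some standard facts \cite{Tro}. The function $\hat S$ lies in $C(\Ob)\cap W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$. It is the largest subsolution of the Neumann problem $-d_S\Delta s+s=\Lambda$ below $\min_jh_j$, and it solves that problem off $K$. It depends continuously on $\Lambda$ and the $h_j$ in the uniform norm. Our hypothesis is the following.

\medskip
\noindent{\bf (H)} \emph{The sets $K_j$ are pairwise disjoint and contained in $\Omega$. Each nonempty $K_j$ is the closure of an open set with smooth boundary, and $f_j>0$ on $K_j$.}
\medskip

The sets $K_j$ need not be connected. For $j\in\A$, let $\rho_j$ be the signed distance to $\partial K_j$, positive outside $K_j$. Under (H),
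\begin{equation}\label{obst}
-d_S\Delta\hat S+\hat S=\Lambda-\sum_jf_j\one_{K_j}\ \text{ in }\Omega,\qquad\partial_\nu\hat S=0\ \text{ on }\partial\Omega,
\end{equation}
and $\hat S$ is smooth up to the boundary of $\Omega\setminus K$. Hence $U_j\in C^{1,1}(\Ob)$, and for $j\in\A$,
\begin{equation}\label{quad}
U_j=\frac{f_j}{2d_S}(\rho_j)_+^2+O((\rho_j)_+^3)\ \text{ near }K_j,\qquad c(\rho_j)_+^2\le U_j\le C(\rho_j)_+^2\ \text{ on }\Ob.
\end{equation}
In particular, $\sqrt{U_j}$ is Lipschitz. The next lemma supplies examples.

\begin{lemma}\label{examples}
Let $K_j\subset\Omega$ be disjoint closures of smooth open sets, let $F_j>0$ be smooth, and let $s$ be the Neumann solution of $-d_S\Delta s+s=\Lambda-\sum_jF_j\one_{K_j}$. Given smooth functions $\tilde h_j>s$ and neighborhoods $N_j$ of $K_j$, there are smooth $h_j$ such that $s\le h_j\le\tilde h_j$, $h_j=\tilde h_j$ off $N_j$, and {\rm(H)} holds with $\hat S=s$ and contact sets $K_j$.
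\end{lemma}

\begin{proof}
By regularity for transmission problems, $s$ is $C^1$ and is smooth up to $\partial K_j$ from either side. Let $h$ be a smooth extension of $s|_{K_j}$. On $\partial K_j$, the function $h-s$ vanishes with its gradient, and $d_S\Delta(h-s)=F_j$ from outside. Thus $h>s$ just outside $K_j$. Glue $h$ to $\tilde h_j$ by a cutoff supported close to $K_j$. Then $s$ solves the obstacle problem, and $f_j=F_j$ on $K_j$.
\end{proof}

If the $F_j$ are small, then $s>0$, and we may take $\beta_j=1$ and $\gamma_j=\mu_j=h_j/2$. So any such family of contact sets occurs.

\subsection{An entropy inequality}
For $v>0$, let $g(v)=v-1-\ln v$ and
$$
G(v)=\begin{cases}\frac12(1-v)^2,&v\le1,\\ g(v),&v\ge1,\end{cases}\qquad
\Phi(v)=G'(v)=\begin{cases}v-1,&v\le1,\\1-1/v,&v\ge1.\end{cases}
$$
One checks that $G\le g$, $|\Phi|\le1$, and
\begin{equation}\label{elem}
\Phi^2\le2G,\qquad(v-1)^2\le2\max\{1,v\}G,\qquad(v-1)\Phi\ge G+\tfrac12\Phi^2.
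\end{equation}
For $v\ge1$, the last inequality reads $-\ln(1-\Phi)\ge\Phi+\Phi^2/2$. The second one implies $|v-1|\le\sqrt{2G}+2G$.

\begin{lemma}\label{entropy}
Let $P,v$ be positive $C^2$ functions and let $0\le a\in C^{1,1}$. Either the domain is $\Ob$ and $\partial_\nu P=\partial_\nu a=0$, or it is $\R^n$ and $a$ has compact support. Put
$$
p=\frac{\nabla P}P,\quad b=-\frac{\Delta P}P,\quad w=\ln v,\quad\zeta=a\sqrt P\,\Phi(v),\quad
\mathcal D=\int P^2\nabla v\cdot\nabla\frac{a^2(1-1/v)}P .
$$
Let $\theta\in(\frac12,1)$, and let $\kappa\ge0$ be a continuous function with $2\theta\kappa-b-|p|^2/(2\theta)\ge0$. Then, with an absolute constant $C$,
\begin{align*}
\mathcal D+2\theta\int a^2P\kappa(v-1)\Phi\ \ge\ &\theta\int|\nabla\zeta|^2+(1-\theta)\int a^2P|\nabla w|^2\\
&+\int a^2P\Big(2\theta\kappa-b-\frac{|p|^2}{2\theta}\one_{\{v<1\}}\Big)G-CR_a,
\end{align*}
where $R_a=\int PG\,(|\nabla a|^2+a|\Delta a|+a|\nabla a||p|)$.
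\end{lemma}

\begin{proof}
Let $Y=a^2\nabla P-P\nabla a^2=aP(ap-2\nabla a)$. Then $\mathcal D=\int a^2P|\nabla w|^2-\int Y\cdot\nabla g(v)$. We have $\operatorname{div}Y=-a^2Pb-P\Delta a^2$ and $\nabla(g-G)=-(1-v)^2\one_{\{v<1\}}\nabla w$. Integrating only the $G$ part by parts gives
$$
\mathcal D=\int a^2P|\nabla w|^2-\int(a^2b+\Delta a^2)PG+\int_{\{v<1\}}(1-v)^2Y\cdot\nabla w.
$$
For $v<1$ we have $(1-v)^4/(1-v^2)\le2G$, so Young's inequality yields
$$
(1-v)^2|Y||\nabla w|\le\theta(1-v^2)a^2P|\nabla w|^2+\frac1{2\theta}PG\,|ap-2\nabla a|^2.
$$
Next, let $A=a\sqrt P$. Then $\int|\nabla\zeta|^2=\int(A^2|\nabla\Phi|^2-\Phi^2A\Delta A)$ and
$$A\Delta A=-a^2P\big(\tfrac b2+\tfrac{|p|^2}4\big)+P(a\nabla a\cdot p+a\Delta a).$$
Moreover, $|\nabla\Phi|=v|\nabla w|$ for $v<1$, and $|\nabla\Phi|\le|\nabla w|$ for $v\ge1$. Combining these facts, we obtain
\begin{align*}
\mathcal D-\theta\int|\nabla\zeta|^2\ge\ &(1-\theta)\int a^2P|\nabla w|^2-\int a^2P\Big(b+\frac{|p|^2}{2\theta}\one_{\{v<1\}}\Big)G\\
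&-\theta\int a^2P\Big(\frac b2+\frac{|p|^2}4\Big)\Phi^2-CR_a.
\end{align*}
Add $2\theta\int a^2P\kappa(v-1)\Phi$ and use the last inequality in \eqref{elem}. The resulting coefficient of $\Phi^2$ is $\theta a^2P(\kappa-b/2-|p|^2/4)$, which is nonnegative by assumption.
\end{proof}

\section{Asymptotic profile of EE}\label{sec-3}

Throughout this section, (H) holds and $(S_\ep,P_1,\dots,P_k)$ is any saturated equilibrium. It satisfies
\begin{equation}\label{ss}
-d_j\Delta P_j=\beta_j\sigma_jP_j,\qquad d_S\Delta\sigma_j=\sigma_j-f_j+\sum_i(\mu_i+\beta_i\sigma_i)P_i.
\end{equation}

\subsection{A priori bounds}

\begin{lemma}\label{apriori}
For small $\ep$ we have $|\sigma_j+U_j|=|S_\ep-\hat S|\le C\delta^2$ and $P_j\le C$ on $\Ob$. Moreover, $P_j\equiv0$ for $j\notin\A$, and $P_j\to0$ locally uniformly in $\Omega\setminus K_j$.
\end{lemma}

\begin{proof}
As in \cite{ABLN,PSW}, we combine the components. Let $Z=S_\ep-\hat S+\sum_i(d_i/d_S)P_i$. By \eqref{obst},
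\begin{equation}\label{Z}
d_S\Delta Z-Z=\sum_i\Big(\mu_i-\frac{d_i}{d_S}\Big)P_i-\sum_if_i\one_{K_i},\qquad\partial_\nu Z=0.
\end{equation}
For small $\ep$ we have $\mu_i-d_i/d_S\ge c$. Note also that $Z\ge-C$ and $\sigma_j\le Z-U_j$.

{\bf Step 1: Upper bound for $Z$.} Suppose $Z^*>0$. By the maximum principle and the Hopf lemma, $Z^*$ is attained at a point $x_0$ of some $K_j$. The function $W(y)=\delta^{-2}[Z^*-Z(x_0+\delta y)]$ satisfies
$$W\ge0,\qquad W(0)=0,\qquad\Delta W\le C-c\sum_iP_i(x_0+\delta y)\quad\text{in }B_2.$$
Green's formula on the balls $B_r$, $r\le2$, gives $\int_{B_1}[W+\sum_iP_i(x_0+\delta y)]dy\le C$. In \eqref{sat}, take $\varphi(x)=\varphi_0((x-x_0)/\delta)$ with a fixed nonzero $\varphi_0\in C_c^\infty(B_1)$. Since
$$\sigma_j=Z^*-\delta^2W-U_j-\sum_i(d_i/d_S)P_i$$
and $U_j\le C\delta^2$ on $B_\delta(x_0)$, we find $Z^*\le C\delta^2$. Thus $\sigma_j\le C\delta^2-U_j$ for every $j$.

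{\bf Step 2: A conditional bound for $P_j$.} Let $N=\delta^{-2}\|Z\|_{L^\infty}$, and suppose $P_j\not\equiv0$. At a maximum point $x_1$ of $P_j$ we have $\sigma_j\ge0$ by \cite[Proposition 2.2]{LN}, and so $U_j(x_1)\le C\delta^2$. Hence $j\in\A$ and $B_{2\delta}(x_1)\subset\Omega$. Testing \eqref{Z} with a cutoff of this ball bounds the average of $P_j$ over $B_\delta(x_1)$ by $C(1+N)$. Since $-\Delta P_j\le C\delta^{-2}P_j$, the local maximum estimate for subsolutions gives
$$\sum_jP_j^*\le C_1(1+N)\quad\text{for some }C_1\ge1.$$

{\bf Step 3: Lower bound for $Z$.} Let $\lambda=1/(2C_1)$ and $Y=Z-\lambda\delta^2\sum_iP_i$. Since $f_i>0$ on $K_i$,
$$
d_S\Delta Y-Y\le\sum_i\Big(\mu_i+1+\frac{\lambda d_S\beta_i\sigma_i}{\alpha_i\delta^2}\Big)P_i.
$$
For a suitable $C_2$, the right side is nonpositive wherever $Z\le-C_2\delta^2$. This is the case on the set $\{Y<-\tau\}$, where $\tau=\delta^2(C_2+\lambda\sum_iP_i^*)$. Testing with $(-\tau-Y)_+$ shows that this set is empty. Therefore $Z\ge Y\ge-\delta^2[C_2+\frac12(1+N)]$. With Step 1 this gives $N\le C$, and the stated bounds follow.

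Finally, $\ep\Delta P_j\ge cP_j$ on any fixed ball compactly contained in $\Omega\setminus K_j$. Testing with a cutoff and using subharmonicity shows that $P_j\to0$ on smaller balls.
\end{proof}

Near $K_j$, $j\in\A$, define the length
$$\ell_j(x)=\Big(\frac{d_jd_S}{\beta_j(x)f_j(x)}\Big)^{1/4},$$
which is comparable to $\delta$. Fix $L>0$, and take a sequence $\ep\to0$ and points $x=x_\ep$ with $\rho_j(x)\le L\delta$. Set
\begin{equation}\label{blow}
V_\ep(y)=\frac{\mu_j(x)}{f_j(x)}P_j(x+\ell_j(x)y),\qquad s_\ep(y)=\frac{d_S}{f_j(x)\ell_j(x)^2}\,\sigma_j(x+\ell_j(x)y).
\end{equation}
By \eqref{ss}, Lemma \ref{apriori} and elliptic estimates, a subsequence converges in $C^1_{\rm loc}(\R^n)$ to a smooth solution of
\begin{equation}\label{limit}
-\Delta V=sV,\qquad\Delta s=V-1,\qquad V\ge0\quad\text{in }\R^n.
\end{equation}
After passing to a further subsequence, \eqref{quad} leaves two possibilities:
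\begin{equation}\label{cases}
\begin{array}{l}
\rho_j(x)/\ell_j(x)\to-\infty\ \text{ and } s\text{ is bounded};\ \text{ or}\\[1mm]
\rho_j(x)/\ell_j(x)\to t\in\R\ \text{ and } s+\frac12(t+e\cdot y)_+^2\text{ is bounded for a unit vector }e.
\end{array}
\end{equation}

\subsection{The transition layer}

\begin{lemma}\label{flat}
Let $(V,s)$ solve \eqref{limit}. If $s$ or $s+\frac12(y_n)_+^2$ is bounded, then $V$ is positive and bounded. If $s$ is bounded, then $(V,s)\equiv(1,0)$.
\end{lemma}

\begin{proof}
Testing the second equation with cutoffs bounds the integral of $V$ over every unit ball. Since $-\Delta V\le CV$, the function $V$ is bounded. If it vanishes somewhere, then $V\equiv0$ and $\Delta s=-1$, which is impossible because $s$ is bounded on a half-space.

Let $s$ be bounded. Limits of translates of $(V,s)$ are solutions of the same kind, so $\inf V>0$. The bounded function $W=\frac12s^2+g(V)$ satisfies
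\begin{equation}\label{subh}
\Delta W=|\nabla s|^2+|\nabla\ln V|^2.
\end{equation}
Translate along a maximizing sequence of $W$. In the limit $W$ attains its maximum, so it is constant. By \eqref{subh} the limit solution is constant, and hence equals $(1,0)$. Thus $\sup W=0$.
\end{proof}

\begin{proposition}\label{layer}
There is a solution $(J,q)$ of
\begin{equation}\label{1d}
-J''=qJ,\qquad q''=J-1,\qquad J>0\ \text{ on }\R,\qquad q+\tfrac12y_+^2\in L^\infty(\R).
\end{equation}
It tends to $(1,0)$ as $y\to-\infty$, $J$ decays exponentially as $y\to+\infty$, and $\sup J>1$. With $u=\ln J$, there are $\theta\in[\frac78,1)$ and $c>0$ such that
\begin{equation}\label{key}
u'^2\le1+|q|,\qquad2\theta\sqrt J-q-\frac{u'^2}{2\theta}\ge c(1+|q|)\quad\text{on }\R.
\end{equation}
\end{proposition}

\begin{proof}
Take a one-dimensional environment from Lemma \ref{examples} with $K\ne\emptyset$, and use \eqref{blow} at an endpoint of $K$. After a reflection if necessary, the limit solves \eqref{1d}. Lemma \ref{flat}, applied to translates, shows that $(J,q)\to(1,0)$ at $-\infty$, with all derivatives tending to zero. For large $y$ we have $J''\ge J$, and $J$ is bounded, so $J\le Ce^{-y}$. Harnack's inequality on intervals of length $1/(1+|y|)$ gives $|u'|\le C(1+|y|)$.

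The function $q$ is positive somewhere, since otherwise $J$ would be convex and bounded, hence constant. If $J\le1$ on $\R$, then $q$ would be concave and so nonpositive. Therefore $\sup J>1$.

{\bf Step 1: A bound of Li--Yau type.} Let $r=-u''=q+u'^2$. Differentiating twice gives
$$(J^2r')'=J^2(2r^2-1+J).$$
Suppose $r>1/\sqrt2$ somewhere. Since $r(-\infty)=0$, there is a point where $r>1/\sqrt2$ and $r'>0$. Both inequalities persist to its right, where $r'\ge cJ^{-2}\ge ce^{2y}$. This contradicts $r\le C(1+y^2)$. Thus
\begin{equation}\label{LY}
q+u'^2\le1/\sqrt2\quad\text{on }\R.
\end{equation}

{\bf Step 2: A lower bound for $J$.} Let $y_0$ be the largest zero of $q$. On $[y_0,\infty)$, $J$ is convex and tends to zero, so $J'<0$ there. By \eqref{subh}, the function $W=\frac12q^2+g(J)$ is nondecreasing, and
\begin{equation}\label{Wprime}
0<\int_{-\infty}^{y_0}(q'^2+u'^2)=W'(y_0)=(1-J(y_0))|u'(y_0)|.
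\end{equation}
Hence $J(y_0)<1$, and the right side is less than $1$ by \eqref{LY}. For $y\le y_0$ we have $g(J(y))\le W(y_0)=g(J(y_0))$, so $J(y)\ge J(y_0)$.

Suppose $J(y_0)\le1/8$. Let $y_0-T$ be the last point before $y_0$ at which $J=1/2$. On $[y_0-T,y_0]$ we have $q''\le-1/2$, and $u$ drops by at least $\ln4$. By the Cauchy--Schwarz and arithmetic-geometric mean inequalities, the integral in \eqref{Wprime} is at least
$$
\frac{T^3}{48}+\frac{(\ln4)^2}T\ge\frac23(\ln4)^{3/2}>1,
$$
a contradiction. Thus $J>1/8$ on $(-\infty,y_0]$.

{\bf Step 3: Positivity of $Q=2\sqrt J-q-\frac12u'^2$.} Let $y_1>y_0$ be the point where $J=1/8$. For $y<y_1$ we have $2\sqrt J>1/\sqrt2$, so $Q>0$ by \eqref{LY}.

On $[y_0,\infty)$, $q$ is concave and nonincreasing. For $y=y_1+t$, $t\ge0$, it follows that $q\le-\frac7{16}t^2$. By \eqref{LY},
\begin{equation}\label{Q}
Q\ge2\sqrt J-\tfrac12(q+1/\sqrt2).
\end{equation}
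This is positive if $q(y)\le-1/\sqrt2$. Otherwise $u'^2\le\sqrt2$ on $[y_1,y]$, so $2\sqrt{J(y)}\ge2^{-1/2}(1-2^{1/4}t/2)$ and
$$
Q(y)\ge\frac1{2\sqrt2}-\frac{2^{1/4}}{2\sqrt2}\,t+\frac7{32}t^2>0,
$$
because the discriminant equals $-3\sqrt2/32$.

Since $Q(-\infty)=2$ and \eqref{Q} applies near $+\infty$, we get $Q\ge c(1+|q|)$. The first inequality in \eqref{key} follows from \eqref{LY}. The second then holds for $\theta$ close to $1$.
\end{proof}

From now on, $(J,q)$ and $\theta$ are fixed. The next result shows in particular that \eqref{1d} has only one solution.

\begin{proposition}\label{liouville}
Let $n\ge1$. If $(V,s)$ solves \eqref{limit} and $s+\frac12(y_n)_+^2$ is bounded, then $(V,s)=(J(y_n),q(y_n))$.
\end{proposition}

\begin{proof}
Let $P=J(y_n)$, $v=V/P$, $w=\ln v$, $z=s-q(y_n)$ and $p=\nabla P/P$. Then
\begin{equation}\label{diff}
\Delta z=P(v-1),\qquad-\operatorname{div}(P^2\nabla v)=P^2vz,\qquad-z=\Delta w+|\nabla w|^2+2p\cdot\nabla w.
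\end{equation}
The quantity $\Theta(R)=R^{-n}\int_{B_R}[z^2+PG(v)]$ is bounded in $R$. We show that it vanishes.

{\bf Step 1: A Caccioppoli inequality.} Apply Lemma \ref{entropy} with $\kappa=\sqrt P$ and a standard cutoff $a$ of $B_R$, equal to $1$ on $B_{R/2}$. Its hypothesis holds by \eqref{key}. By \eqref{diff}, the left side of the resulting inequality is
\begin{align*}
\int(a^2z+2\theta a\zeta)\Delta z=&-\int|\nabla(az)|^2-2\theta\int\nabla(az)\cdot\nabla\zeta\\
&+\int z^2|\nabla a|^2+2\theta\int z(2\nabla a\cdot\nabla\zeta+\zeta\Delta a).
\end{align*}
The form $|\xi|^2+2\theta\xi\cdot\xi'+\theta|\xi'|^2$ is positive definite. Using $\zeta^2\le2a^2PG$, \eqref{key} and Young's inequality, we obtain
\begin{equation}\label{cacc}
\int_{B_{R/2}}\big[|\nabla z|^2+P|\nabla w|^2+(1+|q|)PG\big]\le CR^{n-2}\Theta(R).
\end{equation}

{\bf Step 2: Blow-down.} Suppose $\Theta\not\equiv0$, so that $\Theta(R)>0$ for large $R$. By \eqref{cacc}, the functions $z_R(y)=z(Ry)/\sqrt{\Theta(R)}$ are bounded in $H^1(B_{1/2})$. Let $z_\infty$ be any $L^2(B_{1/2})$ limit along a sequence $R\to\infty$. Its $L^2$ norm is at most $1$.

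Let $\varphi\in C_c^\infty(B_{1/2}\cap\{y_n<0\})$. In the lower half-space $P\ge c$ and $|p|\le C$. The last equation in \eqref{diff} and \eqref{cacc} give
$$\Big|\int z\,\varphi(\cdot/R)\Big|\le C\big(R^{n-1}\sqrt\Theta+R^{n-2}\Theta\big)=o(R^n\sqrt\Theta).$$
Thus $z_\infty=0$ for $y_n<0$.

Now let $\varphi\in C_c^\infty(B_{1/2}\cap\{y_n>0\})$. On the support of $\varphi(\cdot/R)$ we have $|q|\ge cR^2$ and $P\le Ce^{-cR}$. Hence the integral of $PG$ over this support is at most $CR^{n-4}\Theta$. Since $|v-1|\le\sqrt{2G}+2G$, we get
$$\int P|v-1||\varphi(\cdot/R)|=o(R^{n-2}\sqrt\Theta).$$
By the first equation in \eqref{diff}, $z_\infty$ is harmonic for $y_n>0$. It has zero trace on $\{y_n=0\}$, so $|z_\infty(y)|\le C_n|y|$ in $B_{1/4}$, where $C_n$ depends only on $n$.

{\bf Step 3: Iteration.} For fixed $\tau<1/4$, \eqref{cacc} gives
$$\frac{\Theta(\tau R)}{\Theta(R)}=\tau^{-n}\int_{B_\tau}z_R^2+O(R^{-2}).$$
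By Step 2, the upper limit as $R\to\infty$ is at most $C_n^2|B_1|\tau^2$. Choosing $\tau$ small, we find $\Theta(R/\tau)\ge2\Theta(R)$ for all large $R$. This contradicts the boundedness of $\Theta$.
\end{proof}

\subsection{The case of $\ep\to0$}

\begin{theorem}\label{profile}
Assume {\rm(H)}. For small $\ep$, every saturated equilibrium satisfies $\|S_\ep-\hat S\|_{L^\infty}\le C\sqrt\ep$, $P_j\equiv0$ for $j\notin\A$, and $P_j>0$ for $j\in\A$. For $j\in\A$, let $N_j$ be a small fixed neighborhood of $K_j$. Then, as $\ep\to0$,
$$
P_j-\frac{f_j}{\mu_j}J\Big(\frac{\rho_j}{\ell_j}\Big)\to0\ \text{ uniformly on }N_j,\qquad P_j\to0\ \text{ uniformly on }\Ob\setminus N_j.
$$
\end{theorem}

\begin{proof}
Lemma \ref{flat} and Proposition \ref{liouville} identify the limits in both cases of \eqref{cases}. In particular, $P_j>0$ for $j\in\A$ and small $\ep$. Write $p_j=\nabla P_j/P_j$ and $y=\rho_j/\ell_j$. Since the points in \eqref{blow} were arbitrary, for every $L$ we have
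\begin{equation}\label{conv}
\Big|\frac{\mu_jP_j}{f_j}-J(y)\Big|+\Big|\frac{\ell_j^2\beta_j\sigma_j}{d_j}-q(y)\Big|+\Big|\ell_j|p_j|-|u'(y)|\Big|\to0
\end{equation}
uniformly on $\{\rho_j\le L\delta\}$. If $L$ is large, then $\sigma_j<0$ on $\{\rho_j\ge L\delta\}$ by Lemma \ref{apriori} and \eqref{quad}. By the maximum principle and the Hopf lemma, the maximum of $P_j$ over this set is attained where $\rho_j=L\delta$. It is therefore at most $C\sup_{y\ge cL}J+o(1)$. Letting $L\to\infty$ completes the proof.
\end{proof}

For the stability proof we also need a gradient bound outside the layer.

\begin{lemma}\label{outer}
There is $L_0$ such that, for small $\ep$ and $j\in\A$,
$$-\sigma_j\ge\tfrac12U_j\ge\delta^2\quad\text{and}\quad d_j|p_j|^2\le-\tfrac32\beta_j\sigma_j\quad\text{on }\{\rho_j\ge L_0\delta\}.$$
Consequently, $d_j|p_j|^2\le C(\delta^2+U_j)$ on $\Ob$.
\end{lemma}

\begin{proof}
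The first assertion follows from Lemma \ref{apriori} and \eqref{quad}. If the second fails for every $L_0$, it fails along a sequence $\ep\to0$ at points $x$ with $U_j(x)/\delta^2\to\infty$. Put $r=[d_j/(\beta_jU_j)(x)]^{1/2}$. Then $r\to0$ and $r/\sqrt{U_j(x)}\to0$. Since $\sqrt{U_j}$ is Lipschitz, $-\sigma_j(x+ry)/U_j(x)\to1$ locally uniformly.

By Harnack's inequality, up to the boundary if necessary \cite{Lie}, a subsequence of $P_j(x+ry)/P_j(x)$ converges in $C^1_{\rm loc}$ to a positive solution of $\Delta V=V$ with $V(0)=1$ and $|\nabla V(0)|^2\ge3/2$. The limit is defined on $\R^n$, or on a half-space with the Neumann condition, in which case we reflect it.

The mean value formula reads $I(R)V(y)=\int_{B_R(y)}V$, where $I(R)=\int_{B_R}e^{y_1}dy$. Differentiating in $y$ and in $R$ gives $I(R)|\nabla V|\le I'(R)V$. Since $I(R)\le|B_R|e^R$, we have $\liminf_{R\to\infty}I'/I\le1$. Hence $|\nabla V|\le V$, a contradiction. The last assertion follows with \eqref{conv}.
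\end{proof}

\section{Global stability in heterogeneous environment}\label{sec-4}

We can now prove the main result.

\begin{theorem}\label{main}
Fix $d_S>0$ and assume {\rm(H)}. There are $\ep_0,c>0$ such that the following assertions hold for $0<\ep<\ep_0$.
\begin{enumerate}
\item[\rm(i)] System \eqref{multi} has exactly one nonnegative equilibrium $(S_\ep,P_1,\dots,P_k)$ with $P_j\not\equiv0$ for all $j\in\A$. It satisfies $P_j>0$ if $K_j\ne\emptyset$, and $P_j\equiv0$ if $K_j=\emptyset$.
\item[\rm(ii)] This equilibrium is stable in $C(\Ob)^{k+1}$. Every solution with $I_j(\cdot,0)\not\equiv0$ for all $j\in\A$ satisfies
$$\|S(\cdot,t)-S_\ep\|_{L^\infty}+\sum_j\|I_j(\cdot,t)-P_j\|_{L^\infty}\le C_0e^{-c\sqrt\ep\,t},\qquad t\ge0,$$
where $C_0$ depends on $\ep$ and the initial data.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a saturated equilibrium. In view of Theorem \ref{profile}, it suffices to prove (ii) for it, since global attraction implies uniqueness. Put $z=S-S_\ep$ and $\psi_j=I_j-P_j$. By Lemma \ref{basic}, we may start at a time from which $|z|\le B$ and $I_j>0$ for $j\in\A$. We have
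\begin{equation}\label{zeq}
z_t=d_S\Delta z-z-\sum_i\beta_iI_iz-\sum_i(\mu_i+\beta_i\sigma_i)\psi_i.
\end{equation}
For $j\in\A$, the functions $v_j=I_j/P_j$ and $w_j=\ln v_j$ satisfy
\begin{align}
P_j^2\partial_tv_j&=d_j\operatorname{div}(P_j^2\nabla v_j)+\beta_jP_j^2v_jz,\label{veq}\\
\partial_tw_j&=d_j(\Delta w_j+|\nabla w_j|^2+2p_j\cdot\nabla w_j)+\beta_jz.\label{weq}
\end{align}
Set $\G_j=P_jG(v_j)$ for $j\in\A$. For $j\notin\A$, set $\G_j=I_j$ and $p_j=0$. By \eqref{elem},
\begin{equation}\label{psi}
|\psi_j|\le C(\sqrt{\G_j}+\G_j),\qquad I_j\le C(1+\G_j).
\end{equation}
No constant in Steps 1--4 depends on the solution.

{\bf Step 1: The Lyapunov functional.} Choose positive $\omega_j\in C^{1,1}(\Ob)$ and $\lambda\in(0,1)$, independent of $\ep$, such that
\begin{equation}\label{omega}
\partial_\nu\omega_j=0,\qquad\omega_j=m_j+U_j\ \text{ near }K_j,\qquad(\omega_j-m_j+U_j)^2\le4\lambda^2\omega_jU_j.
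\end{equation}
Indeed, $m_j+U_j$ satisfies the inequality with $\lambda^2=\max_j(U_j/(m_j+U_j))^*<1$. Since $U_j>0$ on $\partial\Omega$, a uniformly small change near $\partial\Omega$ produces the boundary condition, at the cost of a slightly larger $\lambda$.

Let $L\ge L_0$, to be fixed in Step 4. For $j\in\A$, take a cutoff $0\le\chi_j\le1$ equal to $1$ on $\{\rho_j\le L\delta\}$, supported in $\{\rho_j\le2L\delta\}$, with $|\nabla\chi_j|\le C/(L\delta)$. For small $\ep$ these supports are disjoint and lie in $\Omega$. Let $\zeta_j=\sqrt{\omega_jP_j}\,\Phi(v_j)$, so that $|\zeta_j|\le C$ and $\zeta_j^2\le C\G_j$. Define
\begin{align*}
E_0&=\frac12\int_\Omega z^2+\sum_{j\in\A}\int_\Omega\omega_jP_jg(v_j)+\sum_{j\notin\A}\int_\Omega\omega_jI_j,\\
E&=E_0+2\theta\sum_{j\in\A}\sqrt{\frac{d_j}{d_S}}\int_\Omega\chi_jz\zeta_j.
\end{align*}
Since $G\le g$, we have $|E-E_0|\le C\delta^2E_0$. We shall prove that $E'\le-cF$, where
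$$
F=\int_\Omega\Big[|\nabla z|^2+z^2+\sum_jI_jz^2+\delta^4\sum_{j\in\A}P_j|\nabla w_j|^2+\sum_j(\delta^2+U_j)\G_j\Big].
$$

{\bf Step 2: The main terms of $E'$.} For $j\in\A$, let
$$\kappa_j=\chi_j\frac{(\mu_j+\beta_j\sigma_j)\sqrt{P_j}}{\sqrt{\omega_jd_jd_S}}.$$
It is nonnegative for small $\ep$. We claim that, with $c_0>0$ independent of $L$,
\begin{equation}\label{margin}
2\theta d_j\kappa_j-\beta_j\sigma_j-\frac{d_j|p_j|^2}{2\theta}\ge c_0(\delta^2+U_j)\quad\text{on }\Ob.
\end{equation}
On $\{\rho_j\ge L_0\delta\}$, the left side is at least $-\beta_j\sigma_j/7$, by Lemma \ref{outer} and $\theta\ge7/8$. On $\{\rho_j\le L_0\delta\}$ we have $\chi_j=1$, $\omega_j=m_j+O(\delta^2)$ and $\sigma_j=O(\delta^2)$. By \eqref{conv}, the left side there equals
$$\frac{d_j}{\ell_j^2}\Big(2\theta\sqrt J-q-\frac{u'^2}{2\theta}+o(1)\Big),$$
evaluated at $\rho_j/\ell_j$. Thus \eqref{margin} follows from \eqref{key}.

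Define
$$M_j=2\theta d_j\kappa_j-\beta_j\sigma_j-\frac{d_j|p_j|^2}{2\theta}\one_{\{v_j<1\}}\ \ (j\in\A),\qquad M_j=-\beta_j\sigma_j\ \ (j\notin\A).$$
After decreasing $c_0$, we have $M_j\ge c_0(\delta^2+U_j)$ for all $j$.

Let $\mathcal D_j$ be the quantity in Lemma \ref{entropy} for $P_j$, $v_j$ and $a=\sqrt{\omega_j}$. In that lemma, $b=\beta_j\sigma_j/d_j$. By \eqref{veq},
$$\frac d{dt}\int\omega_jP_jg(v_j)=-d_j\mathcal D_j+\int\omega_j\beta_j\psi_jz.$$
For $j\notin\A$,
$$\frac d{dt}\int\omega_jI_j=\int\big(d_jI_j\Delta\omega_j-\omega_jM_j\G_j+\omega_j\beta_j\psi_jz\big).$$
By \eqref{zeq}, the derivative of the $j$th cross term contains
$$-2\theta\sqrt{d_jd_S}\int\chi_j\nabla z\cdot\nabla\zeta_j-2\theta d_j\int\omega_jP_j\kappa_j(v_j-1)\Phi(v_j).$$
We combine the second of these with $-d_j\mathcal D_j$ by Lemma \ref{entropy}, which applies because of \eqref{margin}. Since the $\chi_j$ have disjoint supports,
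$$d_S|\nabla z|^2+\sum_{j\in\A}\big(2\sqrt{d_jd_S}\,\chi_j\nabla z\cdot\nabla\zeta_j+d_j|\nabla\zeta_j|^2\big)\ge0.$$
We arrive at
\begin{align}
E'\le&-\int\Big[(1-\theta)d_S|\nabla z|^2+z^2+(1-\theta)\sum_{j\in\A}d_j\omega_jP_j|\nabla w_j|^2\Big]\nonumber\\
&-\sum_j\int\big(\beta_jI_jz^2+\omega_jM_j\G_j\big)+\sum_{i=1}^5R_i,\label{Eprime}
\end{align}
where, with $e_j=\omega_j-m_j-\sigma_j$,
\begin{align*}
R_1&=\sum_j\int\beta_je_j\psi_jz,\qquad R_2=C\delta^4\sum_j\int(1+|p_j|)\G_j,\\
R_3&=C\delta^2\sum_{j\in\A}\int|\nabla z||\nabla\chi_j||\zeta_j|,\qquad R_4=C\delta^2\sum_{j\in\A}\Big|\int\chi_jz\,\partial_t\zeta_j\Big|,\\
R_5&=C\delta^2\sum_{j\in\A}\int\chi_j|\zeta_j|\Big(|z|+\sum_iI_i|z|+\sum_{i\ne j}|\psi_i|\Big).
\end{align*}
Here $C$ is independent of $L$.

{\bf Step 3: Estimate of $R_1$.} By Lemma \ref{apriori}, $e_j=\omega_j-m_j+U_j+O(\delta^2)$, and so $|e_j|\le C(\delta^2+U_j)$. Let $v_0>1$ be a large constant.

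Consider first the points where $v_j>v_0$, or all points if $j\notin\A$. There $0\le\psi_j\le I_j$ and $M_j\ge-\beta_j\sigma_j$. We claim that
$$\beta_je_j^2\le(4\lambda^2+o(1))\omega_jM_j$$
uniformly as $\ep\to0$. Where $U_j\ge\delta$, this follows from \eqref{omega} and $M_j\ge(1-C\delta)\beta_jU_j$. Where $U_j<\delta$, it follows from $e_j^2\le C\delta(\delta^2+U_j)$. Consequently,
$$\beta_j|e_j\psi_jz|\le\lambda\beta_jI_jz^2+(\lambda+o(1))\omega_jM_jI_j.$$
Since $G(v)/v\to1$ as $v\to\infty$, we can fix $v_0$ so that the last term is at most $\frac{1+\lambda}2\omega_jM_j\G_j$ for small $\ep$.

Where $v_j\le v_0$, we have $\psi_j^2\le2v_0P_j\G_j$ by \eqref{elem}. Hence
$$\beta_j|e_j\psi_jz|\le\lambda\omega_jM_j\G_j+Cv_0(\delta^2+U_j)P_jz^2.$$
By Theorem \ref{profile}, $(\delta^2+U_j)P_j\to0$ uniformly. Inserting these estimates in \eqref{Eprime} gives
$$E'\le-c_1F+R_2+R_3+R_4+R_5,$$
with $c_1>0$ independent of $L$, once $\ep$ is small depending on $L$.

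{\bf Step 4: The remaining errors.} Lemma \ref{outer} gives $\delta^4|p_j|\le C\delta(\delta^2+U_j)$, so $R_2\le C\delta F$. Next,
$$R_3\le\frac CL\sum_{j\in\A}\int|\nabla z|\,\delta\sqrt{\G_j}\le\frac CLF.$$
We fix $L$ so that $R_3\le c_1F/4$. From now on, constants may depend on $L$.

On the support of $\chi_j$, \eqref{conv} gives $P_j\ge c$ and $|p_j|\le C/\delta$. Also, $\partial_t\zeta_j=\sqrt{\omega_jP_j}\,e^{-|w_j|}\partial_tw_j$. Use \eqref{weq}, and integrate the term with $\Delta w_j$ by parts. Since $|z|\le B$,
$$
\Big|\int\chi_jz\,\partial_t\zeta_j\Big|\le C\int_{\operatorname{supp}\chi_j}\big(\delta^4|\nabla z||\nabla w_j|+\delta^3|z||\nabla w_j|+\delta^4|\nabla w_j|^2+z^2\big)\le CF.
$$
Thus $R_4\le C\delta^2F$.

Finally, by \eqref{psi} and the bounds on $\zeta_j$,
\begin{align*}
\delta^2|\zeta_j||z|&\le C\delta(z^2+\delta^2\G_j),\\
\delta^2I_i|\zeta_j||z|&\le\delta(I_iz^2+\delta^2I_i\zeta_j^2)\le C\delta\big(I_iz^2+\delta^2\G_i+\delta^2\G_j\big),\\
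\delta^2|\zeta_j||\psi_i|&\le C\delta(\delta^2\G_j+\G_i).
\end{align*}
For $i\ne j$ we have $U_i\ge c$ on the support of $\chi_j$. Hence $R_5\le C\delta F$. Altogether, for small $\ep$,
\begin{equation}\label{lyap}
E'\le-\tfrac12c_1F,\qquad\tfrac12E_0\le E\le2E_0.
\end{equation}

{\bf Step 5: Convergence and stability.} Fix such an $\ep$. By \eqref{lyap}, $\int_\Omega(z^2+\sum_j\G_j)$ is integrable in time. Bounded solutions are uniformly continuous on $\Ob\times[1,\infty)$, and $G$ extends continuously to $v=0$. Thus $z\to0$ and $\G_j\to0$ uniformly, and $\psi_j\to0$ by \eqref{psi}.

For large $t$ we then have $v_j\ge1/2$, so $g(v_j)\le4G(v_j)$ and $E'\le-c\delta^2E$. By \eqref{psi}, $(z,\psi_1,\dots,\psi_k)$ decays in $L^1$ at a rate $c\sqrt\ep$. This vector solves a linear parabolic system with bounded coefficients. Its uniform norm at time $t+1$ is therefore bounded by a multiple of its $L^1$ norm at time $t$, which gives the stated decay.

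If the initial perturbation is uniformly small, then \eqref{lyap} holds from $t=0$, so $E$ and the $L^1$ norm stay small. As long as the uniform norm is at most $1$, the same linear estimate keeps it small. A continuity argument gives stability.
\end{proof}

\begin{corollary}\label{one}
Fix $d_S>0$ and let {\rm(H)} hold for \eqref{model}. For all sufficiently small $d_I$, one of the following occurs.
\begin{enumerate}
\item[\rm(i)] $K=\emptyset$, $\mathcal R_0<1$, and the DFE is globally asymptotically stable.
\item[\rm(ii)] $K\ne\emptyset$, $\mathcal R_0>1$, and there is a unique EE, which is stable and attracts every solution with $I(\cdot,0)\not\equiv0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $K=\emptyset$, then $\tilde S=\hat S<h_1$, so $\mathcal R_0<1$. Otherwise \eqref{obst} gives $\tilde S>\hat S=h_1$ on $K$. Then $\mathcal R_0>1$ for small $d_I$, because $\mathcal R_0\to(\tilde S/h_1)^*$ as $d_I\to0$ \cite{LPW}. Now apply Theorem \ref{main}.
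\end{proof}

\begin{remark}\em
Theorem \ref{main} also holds when $\gamma_j\ge0$, and so covers the diffusive SIR model with recruitment. Indeed, $S+1$ solves \eqref{multi} with $\Lambda$ and $\gamma_j$ replaced by $\Lambda+1$ and $\gamma_j+\beta_j$, and this change preserves $K_j$ and $f_j$.
\end{remark}

\section{Genericity of hypothesis (H)}\label{sec-5}

Fix $\Omega$, $k$ and $d_S$. Let $\mathcal X$ be the set of environments, with the $C^\infty$ topology, and let $\mathcal X_0$ be the open subset on which $K\cap\partial\Omega=\emptyset$. Since $\hat S\le\tilde S$, the set $\mathcal X_0$ contains every environment with a low-risk boundary, that is, with $\tilde S<\min_jh_j$ on $\partial\Omega$.

We use the following results on nonnegative solutions of $\Delta U=F\one_{\{U>0\}}$ in a ball of $\R^N$, with $F\ge c>0$.
\begin{enumerate}
\item[(a)] \cite{Caf,Bla,KN} Suppose that $\{U=0\}$ fills a fixed fraction of a sufficiently small ball centered at a free boundary point. Then that point is regular. The required smallness depends only on the fraction, the distance to the boundary, and bounds for $U$, $1/F$ and a H\"older norm of $F$. Near a regular point, $\{U=0\}$ is a smooth domain if $F$ is a smooth function of $(x,U)$. At all other, singular, free boundary points, $\{U=0\}$ has density zero.
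\item[(b)] \cite[Section 2]{FZ} Let $F$ be smooth and $N\ge2$. At a singular point $x_0$, we have $U(x_0+y)=\pi(y)+o(|y|^2)$ for a quadratic form $\pi\ge0$ with $\Delta\pi=F(x_0)$. If $\pi$ vanishes on a hyperplane, the remainder is $O(|y|^{2+s})$ for some $s\in(0,1]$.
\item[(c)] \cite[Theorem 1.2]{FZ} Let $U^t$ be a continuous nondecreasing family with the same smooth $F$, and let $N\ge2$. Assume that on each compact subset of $\{U^t>0\}$ we have $U^{t'}-U^t\ge c(t'-t)$ for all $t'>t$, where $c>0$ may depend on $t$ and the subset. Then the singular pairs $(x,t)$ form two sets. The first has a $t$-projection of Hausdorff dimension zero. The second has an $x$-projection of dimension at most $N-2$.
\end{enumerate}

\begin{theorem}\label{generic}
The environments satisfying {\rm(H)} form an open subset of $\mathcal X$, which is dense in $\mathcal X$ for the uniform norm. If $n\le3$, it is dense in $\mathcal X_0$ for the $C^\infty$ topology.
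\end{theorem}

\begin{proof}
We perturb $h_j$ by changing $\gamma_j$.

{\bf Step 1: Openness.} After a small perturbation of an environment satisfying (H), the new contact set $K_j'$ lies in a small neighborhood of $K_j$. In that neighborhood, $d_S\Delta U_j'=(f_j'+U_j')\one_{\{U_j'>0\}}$ with $f_j'\ge c$. We have $\sup_{B_r(x)}U_j'\ge cr^2$ whenever $U_j'(x)>0$, and $U_j'$ is uniformly close to $U_j$. So any given compact subset of the interior of $K_j$ lies in $K_j'$ if the perturbation is small enough. Thus $K_j'$ fills at least a quarter of $B_r(x)$ for a fixed small $r$ and all $x\in\partial K_j'$. By (a), (H) persists.

{\bf Step 2: Uniform density.} Let $\eta>0$. After a uniformly small change, we may assume $\partial_\nu h_j=0$. Let $s_0$ be the Neumann solution of
$$-d_S\Delta s_0+s_0=\Lambda-\nu_0,\qquad\nu_0=T\sum_j(s_0-h_j)_+.$$
For large $T$, the maximum principle gives $s_0\le h_j+\eta$. Choose disjoint smooth compact sets $K_j'\subset\Omega\cap\{s_0>h_j\}$, possibly empty, and smooth $F_j>0$ such that $\sum_jF_j\one_{K_j'}$ is close to $\nu_0$ in $L^{n+1}(\Omega)$. The function $s$ of Lemma \ref{examples} then satisfies $|s-s_0|<\eta$. That lemma, with $\tilde h_j=h_j+3\eta$ and $N_j=\{s_0>h_j\}$, gives obstacles within $3\eta$ of the $h_j$ for which (H) holds.

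{\bf Step 3: Reduction to a monotone family.} Take an environment in $\mathcal X_0$. By Sard's theorem, after adding small constants to the $h_j$ and then to $\Lambda$, zero is a regular value of every $h_i-h_j$, $i\ne j$, and of every $f_j$. Since $\hat S\in C^1(\Omega)$, the $K_j$ are then disjoint. Moreover, $d_S\Delta U_j-U_j\le f_j$ in $\Omega$, so $U_j>0$ where $f_j<0$. If $f_j=0$ at a point of $K_j$, the Hopf lemma in $\{f_j<0\}$ gives $\nabla U_j\ne0$ there, which is impossible. (This argument goes back to \cite{CR}.) Thus $f_j>0$ on $K_j$.

Choose disjoint compact neighborhoods $N_j\subset\Omega$ of the $K_j$ on which $f_j>0$, and a smooth $\phi\ge0$ vanishing exactly on $\bigcup_jN_j$. Replace $\Lambda$ by $\Lambda-t\phi$ for small $t>0$. Then $U_j^t$ is nondecreasing in $t$, $K_j^t\subset K_j$, and $f_j$ is unchanged on $N_j$. Every component of $\Omega\setminus K^t$ meets $\{\phi>0\}$. Otherwise it would lie in some $N_j$, and $U_j^t$ would be positive and subharmonic in it, with zero boundary values. For $t'>t$, the function
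$$D=\frac{U_j^{t'}-U_j^t}{t'-t}\ge0$$
satisfies $-d_S\Delta D+D=\phi$ in $\Omega\setminus K^t$. Comparison on smooth subdomains gives $D\ge c$ on each compact subset of $\Omega\setminus K^t$, with $c$ independent of $t'$.

The function $U_j^t(x)\cos(x_{n+1}/\sqrt{d_S})$ solves $\Delta U=F\one_{\{U>0\}}$ near $K_j\times\{0\}$ in $\R^{n+1}$, with $F=f_jd_S^{-1}\cos(x_{n+1}/\sqrt{d_S})$. Its singular set is $\Sigma^t$ times an interval, where $\Sigma^t$ is the singular set of $U_j^t$. Hence (b) holds for $U_j^t$. By (c), there is a null set $\mathcal N$ such that
\begin{equation}\label{dim}
\dim_{\mathcal H}\bigcup_{t\notin\mathcal N}\Sigma^t\le1\qquad\text{if }n\le3.
\end{equation}

{\bf Step 4: Removal of singular points.} We follow the scheme of \cite{Mon,FRS}. Let $x_0\in\Sigma^t$, and let $\pi$ and $s$ be as in (b), with $s=0$ if $\pi$ does not vanish on a hyperplane. Suppose $t'>t$ and $x\in K_j^{t'}$, with $|x-x_0|\le r$ and $r$ small. The function $U_j^{t'}-\pi(\cdot-x_0)$ is nonpositive at $x$, and its Laplacian is at most $Cr$ on $B_{2r}(x)$. Its average over this ball is thus at most $Cr^3$. By (b), the average of $U_j^{t'}-U_j^t$ is at most $Cr^{2+s}$.

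For a lower bound, let $\lambda=1+s/2$ if $s>0$, and $\lambda=1/2$ otherwise. There is a cone $\mathcal C$ whose closure meets $\{\pi=0\}$ only at the origin, and which carries a positive homogeneous harmonic function of degree less than $\lambda$ that vanishes on its lateral boundary. In the first case we take almost a half-space. In the second we use that a subspace of codimension at least two has zero capacity. Let $\varphi$ be the angular part of this harmonic function. Near the vertex, $x_0+\mathcal C$ avoids $K^t$, and $|y|^\lambda\varphi(y/|y|)$ is a subsolution for $-d_S\Delta+1$. Therefore $D(x_0+y)\ge c|y|^\lambda\varphi(y/|y|)$ there, and the average of $D$ over $B_{2r}(x)$ is at least $cr^\lambda$. We conclude that
$$t'-t\le Cr^{2+s-\lambda},\qquad2+s-\lambda>1,$$
where $C$ and the admissible range of $r$ depend on $(x_0,t)$.

Consequently, the singular pairs split into countably many sets, on each of which
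$$|t-t'|\le i\,|x-x'|^{1+1/i}\quad\text{whenever }|x-x'|<1/i,$$
for some integer $i$. By \eqref{dim}, the values $t\notin\mathcal N$ occurring in any one of these sets have dimension less than one. So $\Sigma^t=\emptyset$ for almost every $t$ and every $j$. By (a), (H) holds for these $t$.
\end{proof}

\section{Summary and Discussion}

\subsection{Summary of analytical results}
For small movement rates of the infected, hypothesis (H) reduces the long-time behavior of \eqref{multi} to one convex minimization problem. Its contact sets decide which strains survive, and every solution containing those strains converges to the same equilibrium. Table \ref{t1} compares this with earlier results on \eqref{model} as $d_I\to0$. Those results concern equilibria only, but they allow less regular coefficients and do not require (H).

\begin{table}[htb]
\begin{tabular}{|l||l||p{5.3cm}||p{3.8cm}|}
\hline
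Work&Dimension&Infected density at the EE&Uniqueness and global stability\\
\hline
\cite{LPW}&$n=1$&Positive limiting mass&Not obtained\\
\hline
\cite{PWZZ}&$n=1$&Limiting distribution for a class of coefficients&Not obtained\\
\hline
\cite{PSW}&any $n$&Weak limit along subsequences&Not obtained\\
\hline
Here&any $n$&Uniform profile, including the layer&Proved under (H), for any number of strains\\
\hline
\end{tabular}
\caption{\small Results for small $d_I$ and fixed $d_S$ in heterogeneous environment.}\label{t1}
\end{table}

\subsection{Discussion and conclusions}

\subsubsection{Implication on disease control}
Under (H), the outcome of restricting the movement of the infected does not depend on the size or location of the initial outbreak. The disease retreats to $K$, which is a compact subset of the high-risk region $\{\tilde S>\min_jh_j\}$. The total infected population tends to $\sum_j\int_{K_j}f_j/\mu_j$ as first $t\to\infty$ and then $\ep\to0$. Since $\sup J>1$, the density near the edge of $K_j$ overshoots its limiting value $f_j/\mu_j$ by a factor that depends neither on the environment nor on the dimension.

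\subsubsection{Competition between strains}
By Lemma \ref{examples} and Theorem \ref{main}, any number of strains can coexist in a globally stable state, on prescribed disjoint territories. The coexistence persists under small changes of the environment.

One part of the classical exclusion principle remains valid. Suppose the largest limiting reproduction number $R=\max_j(\tilde S/h_j)^*$ exceeds one. Then $\tilde S/R$ is a subsolution below all the obstacles, so $\hat S\ge\tilde S/R$, and every strain attaining $R$ has a contact point and survives. For the other strains, the test is $K_j\neq\emptyset$ and not the size of their own reproduction numbers.

\subsubsection{Remaining questions}
Our threshold $\ep_0$ depends on the environment and on $d_S$, and it is not explicit. The proof does not cover singular free boundaries, or contact sets that reach $\partial\Omega$. In the latter case the infection can concentrate on the boundary of the habitat, and a different layer has to be analyzed.

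\end{document}
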